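\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Serially connected piezoelectric and elastic layers]{A Short Proof of the Stability of Serially Connected Magnetizable Piezoelectric and Elastic Layers, with the Sharp Decay Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two transmission problems of Akil, Nicaise, \"Ozer and R\'egnier are considered: (i) an Elastic-Piezoelectric-Elastic design, locally damped in the piezoelectric layer, and (ii) a Piezoelectric-Elastic design, locally damped in the elastic layer. Their three decay theorems are given one short proof. In terms of velocity and stress, the resolvent equation on each layer is a first-order differential equation whose propagator is bounded uniformly in the frequency. Variation of constants then replaces all the multipliers and cut-off functions. For design (ii), when the quotient of the two piezoelectric wave speeds has irrationality measure $\varpi$, the proof gives the energy decay $t^{-1/(\varpi-1)}$ in place of $t^{-1/(2\varpi-2)}$. A converse shows that this rate is sharp.
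\end{abstract}
\maketitle

\section{Introduction}

A piezoelectric material converts strain into electric charge and back, which makes it useful both as a sensor and as an actuator. When magnetic effects are kept, the longitudinal displacement $v$ of a piezoelectric beam and the charge $p$ on its electrodes obey two coupled wave equations \cite{MO}:
\[
\rho v_{tt}-\alpha v_{xx}+\gamma\beta p_{xx}=0,\qquad \mu p_{tt}-\beta p_{xx}+\gamma\beta v_{xx}=0.
\]
The material constants $\rho,\alpha,\beta,\gamma,\mu$ are positive, and so is $\alpha_1:=\alpha-\gamma^2\beta$. Waves travel at the two speeds $1/\sigma_\pm$, where
\begin{equation}\label{sigma}
\sigma_\pm^2=\frac{\rho\beta+\mu\alpha\pm\sqrt{(\rho\beta-\mu\alpha)^2+4\gamma^2\beta^2\mu\rho}}{2\beta\alpha_1},\qquad \xi:=\frac{\sigma_+}{\sigma_-}>1.
\end{equation}
For a single beam with one boundary feedback, Morris and \"Ozer \cite{MO} found that stability depends on the arithmetic of $\xi$, and \"Ozer \cite{O} obtained polynomial decay by Diophantine approximation. Akil, Nicaise, \"Ozer and R\'egnier \cite{ANOR} then studied two designs in which the beam is joined in series to elastic layers.

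In the first design, a damped piezoelectric layer lies between two elastic ones:
\begin{equation}\label{EPE}\tag{E/P/E}
\left\{\begin{array}{ll}
u_{tt}-c_1u_{xx}=0,&x\in(0,l_1),\\
\rho v_{tt}-\alpha v_{xx}+\gamma\beta p_{xx}+d(x)v_t=0,&x\in(l_1,l_2),\\
\mu p_{tt}-\beta p_{xx}+\gamma\beta v_{xx}=0,&x\in(l_1,l_2),\\
y_{tt}-c_2y_{xx}=0,&x\in(l_2,L),\\
u(0,t)=y(L,t)=0,\\
v=u,\quad \alpha v_x-\gamma\beta p_x=c_1u_x,\quad p_x=\gamma v_x,&x=l_1,\\
v=y,\quad \alpha v_x-\gamma\beta p_x=c_2y_x,\quad p_x=\gamma v_x,&x=l_2.
\end{array}\right.
\end{equation}
In the second, an undamped piezoelectric layer is attached to a damped elastic one:
\begin{equation}\label{PE}\tag{P/E}
\left\{\begin{array}{ll}
\rho v_{tt}-\alpha v_{xx}+\gamma\beta p_{xx}=0,&x\in(0,l_1),\\
\mu p_{tt}-\beta p_{xx}+\gamma\beta v_{xx}=0,&x\in(0,l_1),\\
y_{tt}-c_2y_{xx}+d(x)y_t=0,&x\in(l_1,L),\\
v(0,t)=p(0,t)=y(L,t)=0,\\
v=y,\quad \alpha v_x-\gamma\beta p_x=c_2y_x,\quad p_x=\gamma v_x,&x=l_1.
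\end{array}\right.
\end{equation}
Here $c_1,c_2>0$. In both designs the coefficient $d$, extended by zero outside the damped layer, is assumed throughout to satisfy
\begin{equation}\label{LD}\tag{LD}
d\in L^\infty(0,L),\qquad d\ge0,\qquad d\ge d_0>0\ \text{ on a nonempty open subinterval $J$ of the damped layer}.
\end{equation}

\subsection{Contributions and Main Results}
The arithmetic hypotheses of \cite{ANOR} are the following.
\begin{itemize}
\item[$\mathbf{(H_{Exp})}$] $\xi=\xi_+/\xi_-$, where $\xi_\pm$ are coprime positive integers of opposite parity.
\item[$\mathbf{(H_{Pol})}$] $\xi$ is irrational, and there is $\varpi\ge2$ with this property: for any sequences of positive integers $m_n,k_n$ of the same order of magnitude, there is $c>0$ such that $|\xi-m_n/k_n|>c\,k_n^{-\varpi}$ for all large $n$.
\end{itemize}
The energy spaces and the generators $\cA_{EPE}$, $\cA_{PE}$ are defined in Section \ref{WP}.

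\begin{theorem}\label{T1}
Under \eqref{LD}, there are $C,\omega>0$ such that $\|e^{t\cA_{EPE}}\|\le Ce^{-\omega t}$ for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{T2}
Under \eqref{LD} and $\mathbf{(H_{Exp})}$, there are $C,\omega>0$ such that $\|e^{t\cA_{PE}}\|\le Ce^{-\omega t}$ for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{T3}
Under \eqref{LD} and $\mathbf{(H_{Pol})}$, there is $C>0$ such that
\begin{equation}\label{decay}
\|e^{t\cA_{PE}}U_0\|^2\le \frac{C}{t^{1/(\varpi-1)}}\,\|U_0\|^2_{D(\cA_{PE})},\qquad t>0,\quad U_0\in D(\cA_{PE}).
\end{equation}
\end{theorem}

Theorems \ref{T1} and \ref{T2} are Theorems 1.1 and 1.2 of \cite{ANOR}. Theorem 1.3 there is \eqref{decay} with half the exponent, namely $2/(4\varpi-4)$. It follows from \eqref{decay} for $t\ge1$, and from contractivity for $t\le1$.

The proofs in \cite{ANOR} examine the imaginary eigenvalues of each design and then argue by contradiction, through fourteen lemmas based mostly on multipliers and cut-off functions. The proof below is direct. Variation of constants (Lemma \ref{prop}) and the independence of at most four exponentials (Lemma \ref{damped}) control the damped layer. For \eqref{EPE} nothing else is needed. For \eqref{PE}, one number at the interface is left uncontrolled, and the clamped end determines it. Apart from textbook facts, the only outside input is the frequency-domain criterion that \cite{ANOR} also uses (Theorem \ref{FD}).

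Several ingredients come from earlier work. The splitting into two wave families and the role of parity go back to \cite{MO}. Variation of constants is already used on the undamped layer of \eqref{PE} in \cite[Section 3.3]{ANOR}, where it produces the two cosines in \eqref{Delta}. Estimating a resolvent through a bounded first-order propagator is the method of Trostorff and Waurick \cite{TW} and of Arora, Schwenninger, Vukusic and Waurick \cite{ASVW} for systems that dissipate at the boundary, and quotients of odd integers also govern the rates in \cite{ASVW}. Step \eqref{hautus} is the usual passage from a Hautus-type inequality to a resolvent bound; see \cite{CPSST}. The simplification here comes from using velocity and stress on every layer, with the interior damping treated as a source term.

Section \ref{common} contains what the two designs share. Sections \ref{sEPE} and \ref{sPE} prove the three theorems. Section \ref{sharp}, which is not needed for these proofs, shows that the rates for \eqref{PE} are sharp.

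\section{Results common to both designs}\label{common}

\subsection{Well-Posedness}\label{WP}
On every layer the equations read $Mw_{tt}-Kw_{xx}+Bw_t=0$, with $M$ and $K$ symmetric and positive definite. On an elastic layer, $w$ is the scalar $u$ or $y$, $M=1$, $K=c_1$ or $c_2$, and $B=d$. On the piezoelectric layer,
\[
w=(v,p),\qquad M=\diag(\rho,\mu),\qquad K=\begin{pmatrix}\alpha&-\gamma\beta\\-\gamma\beta&\beta\end{pmatrix},\qquad B=\diag(d,0).
\]
A subscript $1$ denotes the mechanical component, which is the only one on an elastic layer. A prime denotes the $x$-derivative inside each layer, and $a\cdot b=\sum a_jb_j$.

Let $H$ be the space of functions that are $L^2$ on each layer. Let $V$ consist of those that are $H^1$ on each layer, vanish at $0$ and $L$, and have a continuous first component. For \eqref{EPE}, second components in $H$ and $V$ are also required to have mean zero. The energy space is $\cH=V\times H$, with
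\[
\|(w,z)\|^2=\int_0^L\big(Kw'\cdot\overline{w'}+Mz\cdot\overline z\big)\,dx.
\]
By Poincar\'e's inequality this is equivalent to the layerwise $H^1\times L^2$ norm. Write $s=Kw'$ for the stress, and set
\begin{gather*}
\cA(w,z)=\big(z,\,M^{-1}(s'-Bz)\big),\\
D(\cA)=\{(w,z)\in V\times V:\ s\text{ is $H^1$ on each layer; at each interface, $s_1$ is continuous and }s_2=0\}.
\end{gather*}
For \eqref{EPE}, $s_2'$ has mean zero, so $\cA$ does map into $\cH$. Since $Kw'\cdot\overline{w'}=\alpha_1|v'|^2+\beta|\gamma v'-p'|^2$ on the piezoelectric layer, this is the setting of \cite{ANOR} in vector notation. We write $\cA_{EPE}$ or $\cA_{PE}$ when the design matters.

\begin{lemma}\label{wp}
The operator $\cA$ has a compact inverse and generates a contraction semigroup. Moreover,
\begin{equation}\label{diss}
\Re\langle\cA U,U\rangle=-\int_0^L d\,|z_1|^2\,dx,\qquad U=(w,z)\in D(\cA).
\end{equation}
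\end{lemma}

\begin{proof}
The interface conditions give $\int s'\cdot\overline\phi=-\int s\cdot\overline{\phi'}$ for $\phi\in V$. The choice $\phi=z$ yields \eqref{diss}. The equation $-\cA(w,z)=(f,g)$ is equivalent to $z=-f$ together with
\[
\int_0^L Kw'\cdot\overline{\phi'}\,dx=\int_0^L(Mg+Bf)\cdot\overline\phi\,dx\qquad\text{for all }\phi\in V.
\]
Indeed, this identity gives $-s'=Mg+Bf$ on each layer and then the interface conditions on $s$. (For \eqref{EPE}, the mean-zero constraint on $\phi$ can be dropped, since adding a constant to $\phi_2$ changes neither side.) The Riesz theorem provides a unique solution $w\in V$. Thus $\cA^{-1}$ exists and is bounded into the layerwise space $H^2\times H^1$, so it is compact. The Lumer--Phillips theorem completes the proof.
\end{proof}

\subsection{Reduction to the Resolvent Equation}
We use the following criterion, in which $\varrho(A)$ is the resolvent set.

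\begin{theorem}[{\cite{H,P}; \cite[Theorem 2.4]{BT}}]\label{FD}
Let $A$ generate a contraction semigroup on a Hilbert space, with $i\R\subset\varrho(A)$. The semigroup is exponentially stable if and only if $\|(i\la-A)^{-1}\|$ is bounded on $\R$. For $\ell>0$, one has $\|e^{tA}A^{-1}\|=O(t^{-1/\ell})$ as $t\to\infty$ if and only if $\|(i\la-A)^{-1}\|=O(|\la|^\ell)$ as $|\la|\to\infty$.
\end{theorem}

Since $0\in\varrho(\cA)$, the resolvent exists and is bounded on $i[-\la_0,\la_0]$ for some $\la_0>0$. From now on, $\la$ is real with $|\la|\ge\la_0$, and
\[
U=(w,z)\in D(\cA),\qquad F=(f,g)=(i\la-\cA)U,\qquad \delta=\|F\|+\big(\|F\|\,\|U\|\big)^{1/2}.
\]
The positive constants $c,C$, and those implied by $O(\cdot)$, do not depend on $\la$, $U$ or $x$. By \eqref{diss},
\begin{equation}\label{small}
\int_0^L d\,|z_1|^2\,dx=\Re\langle F,U\rangle\le\delta^2.
\end{equation}
It will be enough to bound $\|U\|$ by $\delta$. More precisely, for fixed $\la$ and $0<\theta\le2$,
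\begin{equation}\label{hautus}
\theta\|U\|\le C\delta\ \text{ for all }U\in D(\cA)\quad\Longrightarrow\quad i\la\in\varrho(\cA)\ \text{ and }\ \|(i\la-\cA)^{-1}\|\le C'\theta^{-2},
\end{equation}
with $C'=4\max(1,C^2)$. Indeed, either $\|U\|\le\|F\|$, or else $\delta\le2(\|F\|\|U\|)^{1/2}$ and we square the hypothesis. In both cases $\theta^2\|U\|\le C'\|F\|$. Hence $i\la-\cA$ is injective, and it is invertible because $\cA^{-1}$ is compact.

\subsection{Estimates on One Layer}
The equation $(i\la-\cA)U=F$ says that $i\la w-z=f$ and $i\la Mz-s'+Bz=Mg$. Differentiate the first relation. On each layer, the velocity--stress vector $Y=(z,s)$ then satisfies
\begin{equation}\label{ode}
Y'=i\la NY+G,\qquad N=\begin{pmatrix}0&K^{-1}\\M&0\end{pmatrix},\qquad G=\begin{pmatrix}-f'\\Bz-Mg\end{pmatrix}.
\end{equation}
By \eqref{small}, $\|G\|_{L^1}\le C\delta$. Note also that $\|U\|\le C\sup|Y|$, the supremum being taken over all layers.

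If $K^{-1}Me=\sigma^2e$, then $E_\tau=(e,\tau Ke)$ satisfies $NE_\tau=\tau E_\tau$ for $\tau=\pm\sigma$. On an elastic layer, take $e=1$ and $\sigma=K^{-1/2}$. On the piezoelectric layer,
\[
K^{-1}M=\frac1{\alpha_1}\begin{pmatrix}\rho&\gamma\mu\\\gamma\rho&\alpha\mu/\beta\end{pmatrix}
\]
has the distinct positive eigenvalues $\sigma_\pm^2$ of \eqref{sigma}, with eigenvectors
\[
e_\pm=(1,b_\pm),\qquad b_\pm=\frac{\alpha_1\sigma_\pm^2-\rho}{\gamma\mu},\qquad b_+>0>b_-.
\]
So on every layer \emph{the eigenvalues $\tau$ of $N$ are real and simple, and each eigenvector $E_\tau$ has first coordinate $1$}.

\begin{lemma}\label{prop}
For any points $x_0,x$ of one closed layer,
\[
Y(x)=e^{i\la(x-x_0)N}Y(x_0)+O(\delta),\qquad\text{and hence}\qquad |Y(x)|\le C\big(|Y(x_0)|+\delta\big).
\]
\end{lemma}

\begin{proof}
Since $N$ is diagonalizable with real eigenvalues, $e^{irN}$ is bounded uniformly in $r\in\R$. Apply variation of constants to \eqref{ode}.
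\end{proof}

\begin{lemma}\label{damped}
On the damped layer, $Y=O(\delta)$.
\end{lemma}

\begin{proof}
Fix $x_0\in J$ and write $Y(x_0)=\sum_\tau a_\tau E_\tau$. The first coordinate in Lemma \ref{prop} reads
\[
z_1(x)=\sum_\tau a_\tau e^{i\la\tau(x-x_0)}+O(\delta).
\]
By \eqref{LD} and \eqref{small}, the sum has norm $O(\delta)$ in $L^2(J)$. Consider the Gram matrix of these exponentials in $L^2(J)$. The numbers $\tau$ are distinct, so it is positive definite for $\la\ne0$, and it tends to $|J|$ times the identity as $|\la|\to\infty$. It is also continuous in $\la$, so its least eigenvalue has a positive lower bound on $|\la|\ge\la_0$. Therefore each $a_\tau$ is $O(\delta)$, and Lemma \ref{prop} gives the claim.
\end{proof}

\section{Stability of the \eqref{EPE} system}\label{sEPE}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{damped} gives $Y=O(\delta)$ on the piezoelectric layer. On an elastic layer $Y=(z_1,s_1)$, and both entries are continuous across the interface. So $Y=O(\delta)$ at one end of each elastic layer, and on the whole layer by Lemma \ref{prop}. Thus $\|U\|\le C\delta$. Now apply \eqref{hautus} with $\theta=1$, and then Theorem \ref{FD}.
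\end{proof}

\section{Stability of the \eqref{PE} system}\label{sPE}

\subsection{The Resolvent Bound}
Set
\begin{equation}\label{Delta}
\Delta(\la)=|\cos(\la l_1\sigma_+)|+|\cos(\la l_1\sigma_-)|.
\end{equation}

\begin{lemma}\label{res}
If $\Delta(\la)\neq0$, then $i\la\in\varrho(\cA_{PE})$ and $\|(i\la-\cA_{PE})^{-1}\|\le C\Delta(\la)^{-2}$.
\end{lemma}

\begin{proof}
Lemma \ref{damped} gives $Y=O(\delta)$ on the elastic layer. On the piezoelectric side of $l_1$, the entries $z_1$ and $s_1$ are therefore $O(\delta)$, while $s_2=0$. Only $z_2(l_1)$ remains. Since $e_+-e_-=(0,b_+-b_-)$,
\[
Y(l_1)=\kappa\,(e_+-e_-,\,0)+O(\delta),\qquad \kappa=\frac{z_2(l_1)}{b_+-b_-}.
\]
Now $(e_\pm,0)=\frac12(E_{\sigma_\pm}+E_{-\sigma_\pm})$, so the velocity part of $e^{-i\la l_1N}(e_\pm,0)$ is $\cos(\la l_1\sigma_\pm)e_\pm$. Lemma \ref{prop}, applied from $l_1$ to the clamped end, gives
\[
0=z(0)=\kappa\big(\cos(\la l_1\sigma_+)\,e_+-\cos(\la l_1\sigma_-)\,e_-\big)+O(\delta).
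\]
As $e_+$ and $e_-$ are independent, $\Delta(\la)|\kappa|\le C\delta$. Lemma \ref{prop} also gives $\|U\|\le C(|\kappa|+\delta)$. Hence $\Delta(\la)\|U\|\le C\delta$, and \eqref{hautus} applies with $\theta=\Delta(\la)$.
\end{proof}

\subsection{Exponential and Polynomial Stability}
Both arithmetic hypotheses are used only through the following condition, in which $\varpi\ge1$:
\begin{equation}\label{odd}
\text{there is $c>0$ such that}\quad|k\xi-m|\ge c\,k^{1-\varpi}\quad\text{for all odd }k,m\ge1.
\end{equation}
Under $\mathbf{(H_{Exp})}$ it holds with $\varpi=1$, because $k\xi_+-m\xi_-$ is odd and so $|k\xi-m|\ge1/\xi_-$. Under $\mathbf{(H_{Pol})}$ it holds with the given $\varpi$. Otherwise there would be sequences with $k_n^\varpi|\xi-m_n/k_n|\to0$. These satisfy $m_n/k_n\to\xi$, so they contradict $\mathbf{(H_{Pol})}$.

\begin{lemma}\label{arith}
If \eqref{odd} holds, then $\Delta(\la)\ge c\,(1+|\la|)^{1-\varpi}$.
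\end{lemma}

\begin{proof}
Put $r=2|\la|l_1\sigma_-/\pi$, and let $k,m\ge1$ be odd integers nearest to $r$ and $\xi r$, respectively. Since $\sin(\pi t/2)\ge t$ on $[0,1]$,
\[
|\cos(\la l_1\sigma_-)|\ge|r-k|,\qquad|\cos(\la l_1\sigma_+)|\ge|\xi r-m|.
\]
Therefore $c\,k^{1-\varpi}\le|k\xi-m|\le\xi|k-r|+|\xi r-m|\le\xi\Delta(\la)$. Finally, $k\le r+1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
By Lemmas \ref{res} and \ref{arith} and the choice of $\la_0$, we have $i\R\subset\varrho(\cA_{PE})$ and
\begin{equation}\label{growth}
\|(i\la-\cA_{PE})^{-1}\|\le C(1+|\la|)^{2\varpi-2},\qquad\la\in\R.
\end{equation}
For $\varpi=1$, Theorem \ref{FD} gives exponential stability. For $\varpi>1$, it gives $\|e^{t\cA_{PE}}\cA_{PE}^{-1}\|\le Ct^{-1/(2\varpi-2)}$ for large $t$, and for all $t>0$ by contractivity. Applying this operator to $\cA_{PE}U_0$ and squaring yields \eqref{decay}.
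\end{proof}

\section{Sharpness and illustration of the rates}\label{sharp}

The proof above used only \eqref{odd}. This condition is also necessary. As in the lower bounds of \cite[Section 5]{CPSST}, we use an undamped mode that the damping barely detects.

\begin{proposition}\label{converse}
For $\varpi>1$, estimate \eqref{decay} holds if and only if \eqref{odd} does. The system \eqref{PE} is exponentially stable if and only if \eqref{odd} holds with $\varpi=1$.
\end{proposition}

\begin{proof}
Assume the stated decay. It excludes imaginary eigenvalues, so $i\R\subset\varrho(\cA_{PE})$, and \eqref{growth} holds by Theorem \ref{FD}. We may suppose that $\la_0\le\pi/(4l_1\sigma_-)$. Let $k,m\ge1$ be odd and put $\varepsilon=|k\xi-m|$. Only the case $\varepsilon\le1/2$ needs attention.

Let $\la$ lie in the closed interval with endpoints $k\pi/(2l_1\sigma_-)$ and $m\pi/(2l_1\sigma_+)$. The angles $\theta_\pm=\la l_1\sigma_\pm$ are then within $\pi\varepsilon/2$ of $m\pi/2$ and $k\pi/2$, respectively. Hence $|\sin\theta_\pm|\ge1/\sqrt2$, $|\cot\theta_\pm|\le C\varepsilon$ and $\la_0\le\la\le Ck$. On $(0,l_1)$, define
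\[
\phi(x)=\frac{\sin(\la\sigma_+x)}{\sin\theta_+}\,e_+-\frac{\sin(\la\sigma_-x)}{\sin\theta_-}\,e_-.
\]
Then $K\phi''=-\la^2M\phi$, $\phi(0)=0$, $\phi_1(l_1)=0$ and $c\le\|\phi\|_{L^2}\le C$. Moreover,
\[
K\phi'(l_1)=\la M\big(\sigma_+^{-1}\cot\theta_+\,e_+-\sigma_-^{-1}\cot\theta_-\,e_-\big)=O(\la\varepsilon).
\]
Since $b_+>0>b_-$, the second component is a combination of $\cot\theta_+$ and $\cot\theta_-$ with positive coefficients. Both cotangents decrease in $\la$, and each vanishes at an endpoint of the interval. So we can choose $\la$ with $(K\phi')_2(l_1)=0$.

Take $F=(0,g)$, where $g$ is $\phi$ extended by zero, and let $U=(i\la-\cA_{PE})^{-1}F$. Then $z=i\la w$, and $M\phi=-\la^2Mw-Kw''$ on $(0,l_1)$. Multiply by $\phi$ and integrate by parts twice. As $s_2(l_1)=0$, a single boundary term survives:
\[
c\le\int_0^{l_1}M\phi\cdot\phi\,dx=w_1(l_1)\,(K\phi')_1(l_1)\le C\varepsilon\,|z_1(l_1)|\le C\varepsilon\delta.
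\]
The last step is Lemma \ref{damped}. By \eqref{growth}, $\delta\le Ck^{\varpi-1}$. Hence $\varepsilon\ge c\,k^{1-\varpi}$.
\end{proof}

If $\xi$ is badly approximable, for instance a quadratic irrational, then $\mathbf{(H_{Pol})}$ holds with $\varpi=2$. The energy then decays like $t^{-1}$, where \cite{ANOR} gives $t^{-1/2}$. If $\xi$ is any algebraic irrational, Roth's theorem allows every $\varpi>2$, so the energy is $O(t^{-1+\eta})$ for every $\eta>0$. See \cite{B} for these Diophantine facts.

No irrational $\xi$ allows a power better than $t^{-1}$. To see this, let $(m',k')$ and $(m'',k'')$ be the numerators and denominators of two consecutive convergents of $\xi$. Their determinant is $\pm1$, so one of these two pairs, or their sum, consists of two odd numbers $(m,k)$. That pair satisfies $|k\xi-m|\le2/k''\le4/k$. Thus \eqref{odd} fails for every $\varpi<2$.

\section{Conclusions and open problems}

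The three decay theorems of \cite{ANOR} follow from one first-order equation on each layer. For \eqref{PE}, the exact polynomial rate is decided by how well quotients of odd integers approximate $\xi$. The bound of Lemma \ref{res} needs no arithmetic hypothesis, so it also applies when $\xi$ is a Liouville number.

The argument does not identify the best exponential rates $\omega$ in Theorems \ref{T1} and \ref{T2}. Their dependence on the size and position of the damping is left open here.

\end{document}
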